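\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\cR}{\mathcal R}
\newcommand{\cJ}{\mathcal J}
\newcommand{\pa}{\partial}
\newcommand{\oin}{\omega_{\mathrm{in}}}
\newcommand{\PV}{\mathrm{P.V.}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Instability from an embedded eigenvalue]{A short proof of instability for monotone shear flows with an embedded eigenvalue}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li, Ren, Wang and Zhang proved that an embedded eigenvalue of the Rayleigh operator of a monotone shear flow allows arbitrarily large amplification of the linearized vorticity in $L^2$ and $L^\infty$. We deduce their theorem from one exact identity and two integrations by parts. The proof needs no resolvent, Wronskian or inviscid damping estimate, and it does not depend on the multiplicity of the eigenvalue. It also gives a single explicit initial datum that works for every amplification factor, with a logarithmic rate. Short proofs of the linear growth at a multiple eigenvalue and of the viscous corollary are included.
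\end{abstract}

\maketitle

\section{Introduction}

Let $(b(y),0)$ be a shear flow on $\mathbb T\times\R$. Linearizing the incompressible Euler equation about it gives
\[
\pa_t\omega+b\,\pa_x\omega-b''\pa_x\psi=0,\qquad \Delta\psi=\omega .
\]
The Fourier mode in $x$ with wave number $k\ne0$ evolves by
\begin{equation}\label{eq-lin}
\pa_t\omega+ik\cR_{b,k}\,\omega=0,\qquad \omega(0)=\oin,
\end{equation}
where
\[
\cR_{b,k}=b-b''(\pa_y^2-k^2)^{-1}
\]
is the Rayleigh operator on $L^2(\R)$, with domain $\{f\in L^2:\ bf\in L^2\}$. For the flows considered here its essential spectrum is the real line, and a real eigenvalue is called \emph{embedded}. The associated mode neither grows nor decays. Our aim is to show, in an elementary way, that its presence forces other solutions of \eqref{eq-lin} to grow.

\subsection{Backgrounds}
The spectral problem for \eqref{eq-lin} is classical; see Rayleigh \cite{Ray}, Howard \cite{How} and the book \cite{DR}. For monotone flows with no eigenvalues, embedded or otherwise, the vorticity stays bounded in $L^2$ and the velocity decays. We refer to Wei--Zhang--Zhao \cite{WZZ} for the channel, and to Jia \cite{Jia} and Li--Zhao \cite{LZ} for the whole line.

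Less is known when there is an embedded eigenvalue. Stepin \cite{Ste} studied eigenfunction expansions in that setting. Ren and Zhang \cite{RZ} found the long-time asymptotics for $b=\tanh y$. For a piecewise linear profile, Heifetz, Guha and Carpenter \cite{HGC} described how a vortex sheet that travels with a neutral wave amplifies it.

The instability theorem treated here is due to Li, Ren, Wang and Zhang \cite{LRWZ}, and theirs is the only proof we know. It has two cases. For a simple eigenvalue, they estimate the solutions of the Rayleigh equation and the Wronskian up to three derivatives in the wave speed. They then prove a limiting absorption principle at the eigenvalue, derive a representation formula, and establish inviscid damping for the part of the solution outside the eigenspace. For a multiple eigenvalue, they construct an associated function. Our proof of that theorem uses none of these steps.

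\subsection{Main results}

\begin{assumption}\label{assum}
The profile $b$ and the wave number $k\neq0$ have the following properties.
\begin{itemize}
\item $c_m\le b'\le c_m^{-1}$ on $\R$ for some $c_m\in(0,1)$.
\item $b''\in H^4(\R)$.
\item $\cR_{b,k}$ has a real eigenvalue $c_*$.
\end{itemize}
\end{assumption}

In \cite{LRWZ} it is also assumed that there is no other eigenvalue. We do not need this.

\begin{theorem}\label{thm}
Under Assumption \ref{assum} there are a constant $C>0$ and a datum with $\|\oin\|_{L^2}+\|\oin\|_{L^\infty}=1$ for which the solution of \eqref{eq-lin} obeys
\begin{equation}\label{eq-log}
\sup_{0\le s\le t}\min\big\{\|\omega(s)\|_{L^2},\|\omega(s)\|_{L^\infty}\big\}\ge \frac1C\log t-C,\qquad t\ge1 .
\end{equation}
In particular, for every $M>0$ there is a time $T$ at which both $\|\omega(T)\|_{L^2}\ge M$ and $\|\omega(T)\|_{L^\infty}\ge M$.
\end{theorem}

The last sentence is the main theorem of \cite{LRWZ}, where the datum is allowed to depend on $M$.

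From now on we normalize
\[
k=1,\qquad c_*=0,\qquad b(0)=0,
\]
and write $\cR=\cR_{b,1}$. Indeed, complex conjugation changes the sign of $k$. For $k>0$ we pass to the variables $kt$ and $k(y-b^{-1}(c_*))$, replace $b$ by $b-c_*$, and multiply $\omega$ by $e^{ikc_*t}$. Norms change only by fixed factors.

To state the second theorem of \cite{LRWZ} we recall how multiplicity is defined there. For $c\in\R$ let $y_c=b^{-1}(c)$, and let $h_c$ solve
\begin{equation}\label{eq-h}
\big((b-c)^2h_c'\big)'=(b-c)^2h_c,\qquad h_c(y_c)=1,\quad h_c'(y_c)=0 .
\end{equation}
On the real axis the Wronskian is $\cJ_1\mp i\cJ_2$, where
\begin{equation}\label{eq-J}
\cJ_1(c)=\PV\int_\R\Big(\frac1{h_c(y)^2}-\frac{b'(y)}{b'(y_c)}\Big)\frac{dy}{(b(y)-c)^2},
\qquad
\cJ_2(c)=\pi\frac{b''(y_c)}{b'(y_c)^3}.
\end{equation}
The eigenvalue $0$ is \emph{multiple} if the Wronskian vanishes there to order greater than one, that is, if $\cJ_1(c)$ and $\cJ_2(c)$ are $o(c)$ as $c\to0$.

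\begin{theorem}\label{thm2}
Suppose that Assumption \ref{assum} holds and that the eigenvalue is multiple. Then there are $\oin\in L^2\cap L^\infty$ and $C>0$ such that $\|\omega(t)\|_{L^2}\ge t/C$ and $\|\omega(t)\|_{L^\infty}\ge t/C$ for all $t\ge0$.
\end{theorem}

As observed in \cite{LRWZ}, the amplification survives a small viscosity. Consider
\begin{equation}\label{eq-NS}
\pa_t\omega^\nu+ik\cR_{b,k}\,\omega^\nu=\nu(\pa_y^2-k^2)\omega^\nu,\qquad\omega^\nu(0)=\oin .
\end{equation}
The normalization above only multiplies $\nu$ by $|k|$.

\begin{corol}\label{cor}
Under Assumption \ref{assum}, for every $M>0$ there are $T,\nu_0>0$ and a datum with $\|\oin\|_{L^2}=1$ such that $\|\omega^\nu(T)\|_{L^2}\ge M$ whenever $0\le\nu\le\nu_0$.
\end{corol}

\begin{remark}
For a simple eigenvalue and $H^2$ data, the analysis in \cite{LRWZ} also identifies the limit of the stream function as $t\to\infty$. We neither use nor reprove that description.
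\end{remark}

\subsection{Main ideas}

\subsubsection{Toy model}
Let a mode of frequency zero be driven by a freely transported function:
\[
\pa_tw+iyw=0,\qquad \dot a=i\int_\R w\,dy,\qquad a(0)=0 .
\]
Then
\[
a(t)=\int_\R w(0,y)\,\frac{1-e^{-ity}}{y}\,dy .
\]
If $w(0)$ is the indicator function of $(0,1)$, then $|a(t)|$ grows like $\log t$. This is a continuous version of the one-way resonance in \cite{HGC}. It serves only to suggest a test function.

\subsubsection{An arbitrary embedded eigenvalue}
Let $\omega_*$ be the eigenfunction and $\phi$ its stream function. It is classical that $\phi/b$ formally solves the adjoint Rayleigh equation \cite{DR}, so that $\PV\int\omega\phi/b\,dy$ is formally conserved. For $b=\tanh y$ this conservation law appears in \cite{RZ}. Such a singular integral is large on bounded data placed on one side of the critical layer $y=0$, and we take from \cite{LRWZ} the idea of exploiting this.

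What has to be shown is that a large value of this integral makes the solution large at a later time. In \cite{LRWZ} this is read off from the long-time asymptotics. Instead, we test the equation on $0\le s\le t$ against
\[
\phi\,\frac{1-e^{-i(t-s)b}}{b},
\]
which has no singularity and vanishes at $s=t$. The result is
\[
\int_\R\oin\,\phi\,\frac{1-e^{-itb}}{b}\,dy=i\int_0^t\!\!\int_\R\omega_*\,\psi(s)\,e^{-i(t-s)b}\,dy\,ds .
\]
The left side can be of size $\log t$. On the right only the stream function appears, and it has two more derivatives than the vorticity. Hence the inner integral is $O((1+t-s)^{-2})$ times the size of $\omega(s)$. This factor is integrable in $s$, so $\omega$ cannot remain bounded.

\subsubsection{A multiple eigenvalue}
As in \cite{Ste,LRWZ}, we look for an associated function, that is, a solution of $\cR\eta=\omega_*$. In \cite{LRWZ} it is obtained by differentiating solutions of the Rayleigh equation in $c$. We use variation of constants at $c=0$, and get the solvability condition from an exact factorization of $\cJ_1$. Only continuity in $c$ is needed.

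\subsection{Notations}
Primes denote derivatives in $y$. We write $A\lesssim B$ if $A\le CB$, with $C$ depending only on $b$ and the chosen eigenfunction. The stream function is $\psi=(\pa_y^2-1)^{-1}\omega=-\frac12e^{-|\cdot|}*\omega$. Young's inequality and $\psi''=\psi+\omega$ give
\begin{equation}\label{eq-ell}
\|\psi\|_{W^{2,p}}\lesssim\|\omega\|_{L^p},\qquad p=2,\infty .
\end{equation}
Thus $\cR$ is a bounded perturbation of multiplication by $b$. For $\oin\in L^2$, the solution of \eqref{eq-lin} is the unique $\omega\in C([0,\infty);L^2)$ with
\begin{equation}\label{eq-duh}
\omega(t)=e^{-itb}\oin+i\int_0^te^{-i(t-s)b}\,b''\psi(s)\,ds .
\end{equation}
Since $\psi\in C([0,\infty);H^2)$, this formula shows that $\omega(t)\in L^\infty$ if $\oin\in L^\infty$. It also shows that, for almost every $y$, the function $\omega(\cdot,y)$ is $C^1$ and satisfies $\pa_t\omega=-ib\omega+ib''\psi$. We put
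\[
N(t)=\min\big\{\|\omega(t)\|_{L^2},\|\omega(t)\|_{L^\infty}\big\}.
\]

\subsection{Organization}
Section \ref{sec-ray} contains one lemma on the eigenfunction, and Section \ref{sec-id} contains the identity. Theorem \ref{thm} follows in Section \ref{sec-main}. Theorem \ref{thm2} and Corollary \ref{cor} are proved in Sections \ref{sec-mult} and \ref{sec-visc}.

\section{Homogeneous Rayleigh equation}\label{sec-ray}

Since $\cR$ has real coefficients, we can fix a real $\omega_*\in L^2\setminus\{0\}$ with $\cR\omega_*=0$. Its stream function $\phi\in H^2$ satisfies
\begin{equation}\label{eq-eig}
\phi''-\phi=\omega_*,\qquad b\,\omega_*=b''\phi .
\end{equation}
The following facts are standard. The computation behind the first is Howard's substitution $\phi/b$ \cite{How}.

\begin{lemma}\label{lem-eig}
We have $\phi(0)\ne0$ and $b''(0)=0$. Moreover $\omega_*=q\phi$, where $q=b''/b\in H^2(\R)$.
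\end{lemma}

\begin{proof}
For $y\neq0$, \eqref{eq-eig} gives
\[
\Big(\phi\phi'-\frac{b'}{b}\phi^2\Big)'=\phi^2+\Big(\phi'-\frac{b'}{b}\phi\Big)^2 .
\]
The function differentiated on the left tends to $0$ at $\pm\infty$, because $\phi\in H^2$. If $\phi(0)=0$, it also tends to $0$ as $y\to0$, because $\phi\in C^1$ and $|b|\ge c_m|y|$. Integration over each half-line would then give $\phi\equiv0$. Hence $\phi(0)\ne0$. Since $\omega_*=b''\phi/b$ is square integrable near $0$, it follows that $b''(0)=0$.

As $b\in C^5$, the function
\[
q(y)=\int_0^1b'''(\theta y)\,d\theta\Big/\int_0^1b'(\theta y)\,d\theta
\]
is $C^2$. On $|y|\ge1$ the function $1/b$ and its first two derivatives are bounded, and $b''\in H^2$. Therefore $q\in H^2(\R)$.
\end{proof}

\section{An identity for the stream function}\label{sec-id}

\begin{proposition}\label{prop-id}
For all $\oin\in L^2$ and $t\ge0$,
\begin{equation}\label{eq-id}
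\int_\R\oin\,\phi\,\frac{1-e^{-itb}}{b}\,dy=i\int_0^t\!\!\int_\R\omega_*\,\psi(s)\,e^{-i(t-s)b}\,dy\,ds .
\end{equation}
Consequently,
\begin{equation}\label{eq-key}
\Big|\int_\R\oin\,\phi\,\frac{1-e^{-itb}}{b}\,dy\Big|\lesssim\sup_{0\le s\le t}N(s).
\end{equation}
\end{proposition}

\begin{proof}
Let $E=e^{-i(t-s)b}$. The equation for $\omega$ and $b''\phi=b\omega_*$ give $\phi\,\pa_s\omega=-ib(\omega\phi-\omega_*\psi)$. Hence, for almost every $y$,
\begin{align*}
\pa_s\Big(\omega\phi\,\frac{1-E}{b}\Big)
&=-i(\omega\phi-\omega_*\psi)(1-E)-i\omega\phi E\\
&=-i(\omega\phi-\omega_*\psi)-i\omega_*\psi E .
\end{align*}
Each term in the last line is integrable on $[0,t]\times\R$. Also, for every $s$,
\[
\int_\R(\omega\phi-\omega_*\psi)\,dy=\int_\R(\psi''\phi-\phi''\psi)\,dy=0 .
\]
Integrating over $[0,t]\times\R$, and using $E=1$ at $s=t$, we obtain \eqref{eq-id}.

Now put $F=\omega_*\psi(s)=q\phi\psi(s)$. The Leibniz rule, the Cauchy--Schwarz inequality, the algebra property of $H^2$ and \eqref{eq-ell} give
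\[
\|F\|_{W^{2,1}}\lesssim\|q\|_{H^2}\|\phi\psi\|_{H^2}
\lesssim\|q\|_{H^2}\|\phi\|_{H^2}\min\big\{\|\psi\|_{H^2},\|\psi\|_{W^{2,\infty}}\big\}\lesssim N(s).
\]
For $\tau>0$, two integrations by parts yield
\[
\int_\R Fe^{-i\tau b}\,dy=-\frac1{\tau^2}\int_\R\Big(\frac1{b'}\Big(\frac F{b'}\Big)'\Big)'e^{-i\tau b}\,dy ,
\]
and $1/b'\in W^{2,\infty}$. We use this for $\tau=t-s\ge1$, and the trivial bound $\|F\|_{L^1}$ for $\tau\le1$. The modulus of the right side of \eqref{eq-id} is then at most a constant times
\[
\int_0^t\frac{N(s)}{(1+t-s)^2}\,ds\le\sup_{0\le s\le t}N(s). \qedhere
\]
\end{proof}

\section{Proof of the main results}

\subsection{Instability associated with an embedded eigenvalue}\label{sec-main}

\begin{proof}[Proof of Theorem \ref{thm}]
Take
\[
\oin=\phi\,\mathbf 1_{(0,\infty)}\in L^2\cap L^\infty .
\]
This is not zero, by Lemma \ref{lem-eig}, and we scale the eigenfunction so that $\|\oin\|_{L^2}+\|\oin\|_{L^\infty}=1$. Choose $\delta>0$ such that $\phi^2\ge\delta$ on $[0,\delta]$. Taking the real part of the integral in \eqref{eq-key} and substituting $v=tb(y)$, we find
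\[
\sup_{0\le s\le t}N(s)\gtrsim\int_0^\infty\phi^2\,\frac{1-\cos (tb)}{b}\,dy
\ge\delta c_m\int_0^{tb(\delta)}\frac{1-\cos v}{v}\,dv .
\]
The last integral is at least $\log t-C$, since $\int_1^Xv^{-1}\cos v\,dv$ is bounded for $X\ge1$. This is \eqref{eq-log}.
\end{proof}

\begin{remark}
For data measured only in $L^2$, the same estimate gives a faster rate. Take the supremum in \eqref{eq-key} over $\|\oin\|_{L^2}=1$. For large $t$ we get
\[
\sup_{0\le s\le t}\|e^{-is\cR}\|_{L^2\to L^2}\gtrsim\Big\|\phi\,\frac{1-e^{-itb}}b\Big\|_{L^2}\gtrsim\sqrt t,
\]
because the function in the middle has modulus $\gtrsim t$ on $|y|\le c_m/t$.
\end{remark}

\subsection{Linear growth associated with a multiple eigenvalue}\label{sec-mult}

We first construct $h_c$ by the iteration used in \cite{WZZ}. Problem \eqref{eq-h} is equivalent to
\[
h_c(y)=1+\int_{y_c}^y\!\int_{y_c}^z\Big(\frac{b(r)-c}{b(z)-c}\Big)^2h_c(r)\,dr\,dz .
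\]
The kernel takes values in $[0,1]$. Thus the $n$th term of the Neumann series lies between $0$ and $(y-y_c)^{2n}/(2n)!$, and it is continuous in $(y,c)$ by dominated convergence. So there is a unique solution, it is continuous in $(y,c)$, and
\begin{equation}\label{eq-hb}
1\le h_c(y)\le\cosh(y-y_c).
\end{equation}
The integral equation also shows that $h_c\in C^1$, and that $h_c$ increases as $y$ moves away from $y_c$. Define
\[
f_c=(b-c)h_c,\qquad G_c(y)=\frac1{f_c(y)^2}\int_{y_c}^y\omega_*h_c\,dz .
\]
By \eqref{eq-h} we have $f_c''-f_c=b''h_c$ for $y\ne y_c$.

By Lemma \ref{lem-eig}, $\omega_*=q\phi$ belongs to $L^1\cap H^2$, and in particular it is bounded and Lipschitz. The monotonicity of $h_c$ gives
\begin{equation}\label{eq-Gfar}
|G_c|\le\frac{\|\omega_*\|_{L^1}}{(b-c)^2h_c}.
\end{equation}
Taylor's formula and \eqref{eq-hb} give, uniformly in $c$,
\begin{equation}\label{eq-Gnear}
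G_c(y_c+x)=\frac{\omega_*(y_c)}{b'(y_c)^2\,x}+O(1),\qquad0<|x|\le1 .
\end{equation}
Hence the last integrand in
\[
D(c):=\PV\int_\R G_c\,dy=\int_0^\infty\big(G_c(y_c+x)+G_c(y_c-x)\big)\,dx
\]
is $O((1+x)^{-2})$, uniformly in $c$. By dominated convergence, $D$ is continuous.

\begin{lemma}\label{lem-J}
For every real $c$ we have $\,b'(y_c)\phi(y_c)\cJ_1(c)=-cD(c)$.
\end{lemma}

\begin{proof}
The continuous function $f_c\phi'-f_c'\phi$ equals $-b'(y_c)\phi(y_c)$ at $y_c$. By \eqref{eq-eig}, its derivative is $f_c\omega_*-b''h_c\phi=-c\,\omega_*h_c$. Integrating and dividing by $f_c^2$, we get
\[
\Big(\frac\phi{f_c}\Big)'=-\frac{b'(y_c)\phi(y_c)}{f_c^2}-cG_c .
\]
Subtracting the derivative of $\phi(y_c)/(b-c)$ gives
\[
\Big(\frac{\phi/h_c-\phi(y_c)}{b-c}\Big)'
=-\frac{b'(y_c)\phi(y_c)}{(b-c)^2}\Big(\frac1{h_c^2}-\frac{b'}{b'(y_c)}\Big)-cG_c .
\]
The quotient on the left tends to $0$ at $\pm\infty$, and it has the same limit $\phi'(y_c)/b'(y_c)$ on both sides of $y_c$. So the principal value integral of the left side vanishes. In view of \eqref{eq-J}, this proves the lemma.
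\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
From $\cJ_2(c)=o(c)$ we get $b'''(0)=0$, hence $q(0)=0$ and $\omega_*(0)=0$. Thus $\omega_*/b\in L^2\cap L^\infty$, and $G_0$ is bounded and integrable by \eqref{eq-Gfar} and \eqref{eq-Gnear}. From $\cJ_1(c)=o(c)$, Lemma \ref{lem-J} and the continuity of $D$, we get $\int_\R G_0\,dy=0$. We may therefore set
\[
\chi(y)=f_0(y)\int_{-\infty}^yG_0\,dz=-f_0(y)\int_y^{\infty}G_0\,dz .
\]
This function is $C^1$, since $f_0\in C^1$ and $f_0G_0\to0$ as $y\to0$. For $y\ne0$ we have $f_0''-f_0=qf_0$ and $(f_0^2G_0)'=\omega_*h_0$, so that
\[
\chi''-\chi=q\chi+\frac{\omega_*}b=:\eta .
\]
As $\chi\in C^1$, this holds on $\R$ in the sense of distributions. For $y\ge1$, \eqref{eq-Gfar} and the monotonicity of $h_0$ give
\[
|\chi(y)|\lesssim b(y)\int_y^\infty\frac{dz}{b(z)^2}\lesssim1,
\]
and the same argument applies for $y\le-1$. Thus $\chi$ is bounded, and so $\eta\in L^2\cap L^\infty$. Moreover $\chi=(\pa_y^2-1)^{-1}\eta$, because $u''=u$ has no bounded solution other than $0$. Finally $b\eta=b''\chi+\omega_*\in L^2$, which says that $\eta$ lies in the domain of $\cR$ and $\cR\eta=\omega_*$.

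It follows that $\omega(t)=t\omega_*+i\eta$ solves \eqref{eq-lin} with $\oin=i\eta$. Both $\omega_*$ and $\eta$ are real, so $|\omega(t,y)|\ge t|\omega_*(y)|$. This gives both lower bounds.
\end{proof}

\subsection{The viscous problem}\label{sec-visc}

As in \cite{LRWZ}, we pass to the inviscid limit on a fixed time interval.

\begin{proof}[Proof of Corollary \ref{cor}]
By Theorem \ref{thm} there is $T>0$ with $\|e^{-iT\cR}\|_{L^2\to L^2}>M+1$. By density we can choose $\oin\in H^1$ with $\|\oin\|_{L^2}=1$ and $\|\omega(T)\|_{L^2}>M+1$. Multiplication by $e^{-itb}$ is a strongly continuous group on $H^1$, and $b''(\pa_y^2-1)^{-1}$ is bounded on $H^1$. Hence \eqref{eq-duh} gives $\omega\in C([0,T];H^1)$.

For $\nu>0$, the difference $w=\omega^\nu-\omega$ vanishes at $t=0$ and solves
\[
\pa_tw+i\cR w-\nu(\pa_y^2-1)w=\nu(\pa_y^2-1)\omega .
\]
Since $b$ is real, the energy estimate reads
\[
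\frac12\frac d{dt}\|w\|_{L^2}^2+\nu\|w\|_{H^1}^2\le\|b''\|_{L^\infty}\|w\|_{L^2}^2+\nu\|\omega\|_{H^1}\|w\|_{H^1}.
\]
The inequalities of Young and Gronwall give $\|w(T)\|_{L^2}^2\le K\nu$, with $K>0$ independent of $\nu$. It suffices to take $\nu_0=1/K$.
\end{proof}

\end{document}
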